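\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\def\Pr{\mathbf{P}}
\def\Er{\mathbf{E}}
\def\Tc{\mathcal{T}}
\def\d{\mathrm{d}}
\def\ind{\mathbf{1}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\title{Unimodality of the speed of biased random walks on Galton-Watson trees with shallow traps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The speed of the $\lambda$-biased random walk on a supercritical Galton-Watson tree with leaves is conjectured to be a unimodal function of $\lambda$. We prove this for every offspring law of finite mean whose critical bias $f'(q)$ is below an absolute constant. With no condition on $f'(q)$, we show that the speed is strictly decreasing for $\lambda\geq 1+\sqrt2$. This constant is optimal; in particular, a bias towards the root can make the walk escape faster.
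\end{abstract}

\let\thefootnote\relax\footnote{\textit{MSC2020 subject classifications:} Primary 60K37; secondary 60J80.}

\section{Introduction}
In this paper, we study how the speed of a biased random walk on a supercritical Galton-Watson (GW) tree with leaves depends on the bias. A stronger outward bias reduces backtracking but holds the walk for longer in dead ends. This competition was predicted for percolation clusters in \cite{badh} and established for GW-trees in \cite{lypepe}, where the speed is shown to vanish beyond a critical bias. The speed is expected to rise to a single maximum and then fall. We refer to \cite[Section 3]{arfr} for this unimodality conjecture and for a survey of the area.

On a subcritical GW-tree conditioned to survive, the traps hang from a single path. In \cite{bow} that model is treated as a randomly trapped random walk, which leads to central limit theorems and to a speed that is a ratio of two quadratics in the bias. Unimodality can be read off from this formula. In the supercritical tree the walk also chooses among infinitely many escape routes, and the choice depends on the bias. Here the sub-ballistic phase \cite{arfrgaha}, the quenched central limit theorem \cite{bowq} and the differentiability of the speed \cite{boto} have been studied, and \cite{ai} expresses the speed through the law of an escape probability. That law is not explicit and, to our knowledge, unimodality has not been proved for any supercritical offspring law with leaves.

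Earlier work on the shape of the speed concerns trees without leaves, for which \cite{lypepeun} asks whether it is monotone. This is proved for strong outward bias in \cite{arfrsi}, on a larger range in \cite{sowaxi} and, with computer assistance, on a further range for one offspring law in \cite{maku}. The recent preprint \cite{sc} covers every bias when each vertex has at least four children. Our starting point is a formula from \cite{sc} for the derivative of the speed, which we extend to trees with leaves.

We now describe the model and the results. Let $f(s)=\sum_kp_ks^k$ be an offspring generating function with $p_0>0$ and mean $m\in(1,\infty)$. Write $q\in(0,1)$ for the extinction probability and
\[\lambda_c:=f'(q)\in(0,1).\]
From a vertex with $k$ children, the $\lambda$-biased walk $(X_n)$ moves to the parent with probability $\lambda/(\lambda+k)$ and to each child with probability $1/(\lambda+k)$. Thus $\lambda$ is the reciprocal of the bias in \cite{bow}. By \cite{lypepe}, on survival $|X_n|/n$ converges a.s.\ to a constant $v(\lambda)$, which is positive exactly when $\lambda_c<\lambda<m$. The probability that a trap has depth at least $n$ is of order $\lambda_c^n$, so the traps are shallow when $\lambda_c$ is small.

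In Section \ref{Der} we differentiate the speed. In Section \ref{Opt} we prove Theorem \ref{THR}, which states that for \emph{every} such offspring law
\[v'(\lambda)<0\qquad\text{whenever } 1+\sqrt2\leq\lambda<m.\]

In Section \ref{Sha} we prove our main result, Theorem \ref{UNI}: there is an absolute constant $\delta>0$ such that, if $\lambda_c\leq\delta$, then for some $\lambda_*\in(\lambda_c,m)$
\[v'>0\ \text{ on }(\lambda_c,\lambda_*)\qquad\text{and}\qquad v'<0\ \text{ on }(\lambda_*,m).\]
No moment beyond the mean is needed. The hypothesis holds whenever $p_0+p_1\leq\delta/5$, so it covers Poisson trees of large mean and percolation on the $d$-ary tree when either the mean degree is large or the retention probability is close to $1$. It also allows $q$ to be arbitrarily close to $1$. In Proposition \ref{Sharp} we show that the values of $\lambda_*$ are dense in $(0,1+\sqrt2)$. Hence the constant in Theorem \ref{THR} is optimal, and the fastest walk may be one that is biased \emph{towards} the root. A deterministic tree with the latter property appears in \cite[Example 2.1]{lypepeun}.

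We do not settle the conjecture in full, and we do not compute $\delta$. What remains open is the shape of $v$ on $(\lambda_c,\min\{m,1+\sqrt2\})$ when $\lambda_c>\delta$, which includes nearly critical trees.

\section{The derivative of the speed}\label{Der}
Let $T$ and $T'$ be independent GW-trees, not conditioned to survive. Let $\nu$ be the number of children of the root of $T$ and $T_1,\dots,T_\nu$ their descendant trees. For a function $A$ of a tree we write $A=A(T)$, $A'=A(T')$ and $A_i=A(T_i)$. Derivatives in $\lambda$ are denoted by dots from now on.

Attach a parent to the root and let $Y$ be the probability that the walk started at the root never visits it. Put
\[a:=\lambda-1,\qquad \gamma:=1-Y,\qquad C:=\sum_{i=1}^\nu Y_i,\qquad D:=\lambda-\gamma\gamma',\qquad \overline Y:=\Er[Y].\]
The Markov property gives
\begin{equation}\label{rec}
Y=\frac{C}{\lambda+C},\qquad D=a+Y+Y'-YY'=\gamma(a+Y'+C),\qquad a+Y=\gamma(a+C).
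\end{equation}
We use the following standard facts (see \cite{ly,lypepe}). The variable $Y$ is non-increasing in $\lambda$ and vanishes when $T$ is finite. For $\lambda<m$ we have $Y>\max\{0,1-\lambda\}$ a.s.\ on survival. Given survival, the vertices with an infinite line of descent form the \emph{backbone}, which has the same value of $Y$ as $T$. It is a GW-tree with generating function
\[g(s)=\frac{f(q+(1-q)s)-q}{1-q},\]
so it has no leaves, mean $m$ and $g'(0)=\lambda_c$.

By \cite[Theorem 1.1]{ai}, for $\lambda_c<\lambda<m$,
\[v=\Er\left[\frac{(\nu-\lambda)Y'}{a+Y'+C}\right]\Big/\,\Er\left[\frac{(\nu+\lambda)Y'}{a+Y'+C}\right],\]
where a fraction with zero numerator is read as $0$. By exchangeability we may replace $\nu Y'$ by $C$. Using (\ref{rec}) and the symmetry of $D$, we obtain the symmetric form of the speed (compare \cite{ro,sc}):
\begin{equation}\label{speed}
\frac{v}{1+v}=c:=\frac{\Er[YY'/D]}{2\Er[Y/D]}.
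\end{equation}
The ratio $c$ is also defined when $T$ is replaced by the backbone. Given $Y'$, the weight $1/D$ decreases with $Y$. Chebyshev's association inequality therefore gives, for either tree,
\begin{equation}\label{half}
c\leq \overline Y/2.
\end{equation}

To differentiate $Y$ we use a killed path, as in \cite{sc}. Given an infinite tree $T$, start at the root. At a vertex $x$, stop with probability $Y(x)$, the value of $Y$ for the descendant tree of $x$. Otherwise move to a child $y$ chosen with probability proportional to $Y(y)$. Let $N$ be the number of steps taken, and write $\langle A\rangle:=\sum_iY_iA_i/C$.

\begin{lem}\label{Reg}
Almost surely on survival, $Y$ is continuously differentiable on $(0,m)$ and $\dot Y$ is locally Lipschitz. The variable $Z:=-\lambda\dot Y/Y$ satisfies
\[Z=\gamma(1+\langle Z\rangle)=\Er[N|T],\qquad |\lambda\dot Z|\leq\Er[N^3|T]\quad\text{for a.e.\ }\lambda.\]
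Moreover, $\sup_{\lambda\leq\lambda_1}\Er[N^3|T]$ has moments of all orders for each $\lambda_1<m$.
\begin{proof}
We may work on the backbone. First replace $Y$ by the probability of reaching level $n$ before the parent of the root. This is smooth in $\lambda$ and decreases to $Y$ as $n\to\infty$. Differentiating (\ref{rec}) twice gives $Z=\gamma(1+\langle Z\rangle)$ and
\[\lambda\dot Z=\gamma\langle\lambda\dot Z\rangle+Y\gamma(1+\langle Z\rangle)^2-\gamma\left(\langle Z^2\rangle-\langle Z\rangle^2\right).\]
The first equation iterates to $Z=\Er[N|T]$. The second gives $|\lambda\dot Z|\leq\gamma\langle|\lambda\dot Z|+(1+Z)^2\rangle$. By iteration and Jensen's inequality,
\[|\lambda\dot Z|\leq\Er\Big[\sum_{k=1}^N(N-k+1)^2\,\Big|\,T\Big]\leq\Er[N^3|T].\]

To bound $N$ uniformly in $n$ we count good vertices along paths, in the spirit of \cite{grke}. Choose $\varepsilon>0$ so that $\pi:=\Pr(Y\leq\varepsilon)$, computed at bias $\lambda_1$, satisfies $g'(\pi)<1$. Call a vertex good if it has a sibling with $Y>\varepsilon$ at bias $\lambda_1$, and let $j(x)$ count the good vertices between the root and $x$, including $x$. For all $n$ and $\lambda\leq\lambda_1$, the parent of a good vertex has $\gamma\leq\theta:=\lambda_1/(\lambda_1+\varepsilon)$. Therefore
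\[\Pr(N\geq k|T)\leq G_k:=\max_{|x|=k}\theta^{j(x)}.\]
By the branching property, $\Er[G_k^r]\leq(g'(\pi)+m\theta^r)^k$, which decays exponentially in $k$ for all large $r$. Hence $\sum_kk^2G_k$ has moments of all orders. The lemma follows on letting $n\to\infty$, by the Arzel\`a-Ascoli theorem and dominated convergence.
\end{proof}
\end{lem}

Following \cite{sc}, for functions $A,B$ of a tree define
\[\Tc A:=\frac{\lambda}{(\lambda+C)^2}\sum_{i=1}^\nu A_i,\qquad Q(A,B):=\Er\left[\frac{AB'}{D^2}\right],\qquad K(A,B):=\lambda Q(\Tc A,B).\]
By (\ref{rec}),
\begin{equation}\label{Kform}
K(A,B)=\Er\left[\frac{B'\sum_iA_i}{(a+Y'+C)^2}\right]=m\,\Er\left[\frac{AB'}{(a+S+Y+Y')^2}\right].
\end{equation}
Here $S\geq0$ is independent of $(T,T')$: it is the sum of $\nu^*-1$ independent copies of $Y$, with $\nu^*$ size-biased. In particular, $\Tc$ is symmetric for $Q$. Put
\[\sigma:=Y\gamma,\qquad\Gamma:=-\lambda\dot Y\geq0,\qquad\Omega:=\sigma+a\Gamma,\]
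all of which vanish on finite trees. By Lemma \ref{Reg},
\begin{equation}\label{Teq}
\sigma=\Tc Y,\qquad\Gamma=\sigma+\Tc\Gamma,\qquad\Omega=\Tc(\lambda Y+a\Gamma).
\end{equation}
Since $Y^2=Y-\Tc Y$, symmetry gives $Q(\Gamma,Y^2)=Q(\Gamma-\Tc\Gamma,Y)$ whenever these terms are finite. Therefore
\begin{equation}\label{cons}
Q(\Gamma,Y^2)=Q(\sigma,Y)\qquad\text{and}\qquad K(\Gamma,Y^2)=\lambda Q(\Gamma-\sigma,Y^2)=\lambda Q(\sigma,\sigma)=K(Y,\sigma).
\end{equation}

The next formula is proved in \cite{sc} for trees with at least four children per vertex. We include the computation since we need it with leaves.

\begin{prp}\label{Deriv}
Suppose either that $1<\lambda<m$, or that $T$ is the backbone and $\Er[Y^{-4}]<\infty$ at some bias larger than $\lambda$. Then $c$ is continuously differentiable near $\lambda$ and
\[-2\lambda\dot c\,\Er[Y/D]=2Q(\Omega,Y-c)+Q(\sigma,\sigma).\]
\begin{proof}
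In the first case $D\geq a>0$. In the second, $\gamma'\leq\min\{\lambda,1\}$, so that
\begin{equation}\label{Dlow}
D\geq\min\{\lambda,1\}Y.
\end{equation}
In either case Lemma \ref{Reg} allows us to differentiate under the expectation, and (\ref{cons}) holds.

Let $F:=(YY'-c(Y+Y'))/D$, so that $\Er[F]=0$. Its partial derivatives are
\[\partial_YF=\frac{a(Y'-c)+(1-c)Y'^2}{D^2},\qquad\partial_\lambda F=-\frac FD,\qquad\partial_cF=-\frac{Y+Y'}{D}.\]
Hence
\[-2\lambda\dot c\,\Er[Y/D]=2aQ(\Gamma,Y-c)+2(1-c)Q(\Gamma,Y^2)+\lambda\Er[F/D].\]
As $\lambda=D+\gamma\gamma'$ and $\Er[F]=0$, the last term equals $Q(\sigma,(Y-2c)\gamma)$. Now apply (\ref{cons}) and the identity $2(1-c)Y+(Y-2c)\gamma=2(Y-c)+\sigma$.
\end{proof}
\end{prp}

\section{A sharp bound on the optimal bias}\label{Opt}
Throughout this section $T$ is the original tree and $1+\sqrt2\leq\lambda<m$, so that $a\geq\sqrt2$. The difficulty in Proposition \ref{Deriv} is that $Y-c$ changes sign and the law of $\Gamma$ is unknown. We first eliminate $\Gamma$ by means of (\ref{cons}).

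\begin{lem}\label{Elim}
We have $aK(\Gamma,Y-c)\geq-\frac23K(Y,\sigma)$.
\begin{proof}
For $B\geq a$ and $y\in[0,1]$ we have $(1+y/B)^2\leq2+4y/(3a)$. Indeed, by convexity it is enough to check $y=0$ and $y=1$, and the latter holds because $2/(3a)+1/a^2\leq1$. Consequently
\[\frac{y+2y^2/(3a)-c}{(B+y)^2}\geq\frac{y/2-c}{B^2}.\]
At $y=Y'$ the right-hand side has non-negative mean, by (\ref{half}). Taking $B=a+S+Y$ in (\ref{Kform}) gives $K(\Gamma,Y-c)\geq-\frac2{3a}K(\Gamma,Y^2)$, and we conclude by (\ref{cons}).
\end{proof}
\end{lem}

The constant $1+\sqrt2$ comes from the following inequality, which becomes an equality when $\lambda=1+\sqrt2$ and $u=w=0$.

\begin{lem}\label{Ineq}
Let $u,w\in[0,1]$ with $s:=u+w>0$, and write $h(u):=u/(\lambda-u)^2$. Then
\[\frac{\lambda-s/12}{(\lambda+1-s)^2}>\frac1{2(\lambda-uw)}+\frac{h(u)+h(w)}4.\]
\begin{proof}
By convexity of $(\lambda-u)^{-2}$ and the bound $\lambda^2/a^2<3$, we have $\lambda h(u)\leq(u+2u^2)/\lambda$. Also
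\[\frac{\lambda}{2(\lambda-uw)}\leq\frac12+\frac{uw}{2a}\leq\frac12+\frac{uw}\lambda.\]
After multiplying the claim by $\lambda$, it therefore suffices to show that
\[L:=\left(1-\frac s{12\lambda}\right)\left(\frac\lambda{\lambda+1-s}\right)^2>\frac12+\frac s{4\lambda}+\frac{s^2}{2\lambda}.\]

If $s\leq1$, then $L$ increases with $\lambda$ and the right-hand side decreases, so we may take $\lambda=1+\sqrt2$. Then $(\lambda+1)^2=2\lambda^2$, and $(1-t)^{-2}\geq1+2t+3t^2$ gives
\[L\geq\tfrac12(1-0.035s)(1+0.58s+0.25s^2)\geq\tfrac12+0.27s+0.11s^2.\]
This exceeds $\frac12+0.104s+0.208s^2$, which bounds the right-hand side.

If $1\leq s\leq2$, then $L\geq(1-\frac1{6\lambda})(1+\frac{2(s-1)}\lambda)$, so $\lambda(L-\frac12)\geq1+1.8(s-1)$. This linear function exceeds the convex function $s/4+s^2/2$ at $s=1$ and at $s=2$, and hence in between.
\end{proof}
\end{lem}

\begin{thm}\label{THR}
For every offspring law with $p_0>0$ and $1<m<\infty$, we have $\dot v(\lambda)<0$ whenever $1+\sqrt2\leq\lambda<m$.
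\begin{proof}
Let $\varphi(y):=\lambda(y-c)-y(1-y)/6$. By Proposition \ref{Deriv}, (\ref{Teq}) and Lemma \ref{Elim},
\[-\lambda^2\dot c\,\Er[Y/D]=\lambda K(Y,Y-c)+aK(\Gamma,Y-c)+\tfrac12K(Y,\sigma)\geq K(Y,\varphi(Y)).\]
By (\ref{speed}) and (\ref{Kform}), it is enough to prove that
\[J(B):=\Er\left[\frac{Y\varphi(Y')}{(B+Y+Y')^2}\right]>0\qquad\text{for all }B\geq a.\]

We begin with $B=a$. Write $\mu:=a+Y+Y'=\lambda+1-\gamma-\gamma'$. Since $D\leq\mu$, $\lambda-\mu\leq\gamma$ and $\mu\geq\lambda-\gamma$, we have $\lambda/\mu^2\leq1/D+h(\gamma)$. Using (\ref{speed}) for the first term and (\ref{half}) for the second,
\[c\lambda\,\Er\left[\frac Y{\mu^2}\right]\leq\frac12\Er\left[\frac{YY'}D\right]+\frac12\Er[YY'h(\gamma)].\]
Symmetrising in $T$ and $T'$, we obtain
\[J(a)\geq\Er\left[YY'\left(\frac{\lambda-(\gamma+\gamma')/12}{\mu^2}-\frac1{2D}-\frac{h(\gamma)+h(\gamma')}4\right)\right],\]
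which is positive by Lemma \ref{Ineq}.

For general $B$, write
\[J(B)=\int_0^\infty te^{-Bt}\,\Er[Ye^{-tY}]\,\Er[\varphi(Y)e^{-tY}]\,\d t.\]
As $\varphi$ is increasing, $\Er[\varphi(Y)e^{-tY}]/\Er[e^{-tY}]$ is non-increasing in $t$. So either the integrand is non-negative, in which case there is nothing more to prove, or it changes sign from positive to negative at some $t_0$. In the second case $J(B)\geq e^{-(B-a)t_0}J(a)>0$.
\end{proof}
\end{thm}

\section{Trees with shallow traps}\label{Sha}
From now on $T$ and $T'$ are copies of the \emph{backbone}, and $\nu$ has generating function $g$. Put
\[p:=\lambda_c=\Pr(\nu=1),\qquad\eta:=\Er[1/\nu]\geq p,\qquad\kappa:=\frac q{1-q}.\]

\subsection{Separating the backbone from the traps}
The speed is a decreasing function of $U:=(1+v)/(2v)$. Splitting the expectations in (\ref{speed}) according to survival gives
\[U=\frac{\Er[Y/D]+\kappa\Er[Y/(a+Y)]}{\Er[YY'/D]}.\]
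By (\ref{rec}) we have $\lambda Y/(a+Y)=C/(a+C)$, which equals $Y_1/(a+Y_1)$ when $\nu=1$. Since each $Y_i\geq1-\lambda$, we also have
\begin{equation}\label{two}
a+C\geq C/2\qquad\text{when }\nu\geq2.
\end{equation}
Summing over the distance from the root to the first branch point shows that, for $\lambda>p$,
\[\Er\left[\frac Y{a+Y}\right]=\frac1{\lambda-p}\Er\left[\frac C{a+C};\nu\geq2\right].\]
Therefore
\begin{equation}\label{split}
U=U_0+\frac{\kappa\lambda}{\lambda-p}V,\qquad U_0:=\frac{\Er[\lambda Y/D]}{\Er[\lambda YY'/D]},\qquad V:=\frac{\Er[C/(a+C);\nu\geq2]}{\Er[\lambda YY'/D]}>0.
\end{equation}
Note that $U_0=1/(2c_0)$, where $c_0$ is the ratio (\ref{speed}) for the backbone.

The proof of Theorem \ref{UNI} rests on a dichotomy: if $p$ is small, then either traps are rare or the backbone has large degrees.

\begin{lem}\label{Dich}
For each $\kappa_0>0$ we have $\eta\to0$ as $p\to0$, uniformly over offspring laws with $\kappa\geq\kappa_0$.
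\begin{proof}
Fix $s\in(0,1)$ and let $u:=q+(1-q)s$ and $w:=(1+u)/2$. As $f'$ has non-negative coefficients, H\"older's inequality gives
\[g'(s)=f'(u)\leq f'(q)^tf'(w)^{1-t},\qquad t:=\frac{\log(w/u)}{\log(w/q)}\geq\frac{q(1-s)}2.\]
By convexity, $f'(w)=g'(\frac{1+s}2)\leq2/(1-s)$ and $g(s)\leq g'(s)$. Hence $g(s)\leq2p^{q(1-s)/2}/(1-s)$. Since $g\leq1$ and $\eta\leq2\int_0^1g(s)\,\d s$, the claim follows by dominated convergence.
\end{proof}
\end{lem}

\subsection{A uniform expansion}
For $r\geq2$ consider the condition
\[(H_r)\qquad\qquad p\leq1/100,\qquad\lambda\leq3,\qquad\lambda\|1/\nu\|_r\leq3/4.\]
It becomes stronger as $r$ grows, and it implies $\lambda\leq3m/4$. Write $\mathrm{av}(A):=\nu^{-1}\sum_iA_i$ and $R:=1/Y$. By convexity $\nu/C\leq\mathrm{av}(R)$, so $R\leq1+\lambda\,\mathrm{av}(R)/\nu$. Applying Minkowski's inequality to the finite-depth approximations of $Y$, we find that $(H_r)$ implies
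\begin{equation}\label{Rmom}
\|R\|_r\leq4,\qquad\text{and hence}\qquad\overline Y\geq1/4.
\end{equation}

We write $O(x)$ for a continuously differentiable function of $\lambda$, with locally Lipschitz derivative, whose derivatives of orders $0$, $1$ and $2$ are (a.e.) bounded by an absolute constant times $x$. Let
\[\phi:=\Er\left[\frac\lambda{\lambda+\nu}\right],\qquad\psi:=p+\Er\left[\frac a{a+\nu};\nu\geq2\right].\]
Both are $O(\eta)$ for $0<\lambda\leq3$.

\begin{lem}\label{Exp}
There is an absolute constant $r\geq4$ such that, on the interval of biases for which $(H_r)$ holds,
\[U_0=1+\phi+O(\eta^2)\qquad\text{and}\qquad V=1+2\phi-\psi+O(\eta^2).\]
\begin{proof}
Call a random variable \emph{tame} if, for each $k$, there are absolute constants $r$ and $M$ such that, under $(H_r)$, its conditional $k$th absolute moment given the first two generations of $T$ and $T'$ is at most $M$. Sums and products of tame variables are tame. Only finitely many moments will be used, so a single $r$ suffices in the end.

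\emph{Step 1: $R$, $\dot Y$ and $\ddot Y$ are tame.} The variable $\Pi_n:=\Pr(N\geq n|T)$ satisfies $\Pi_{n+1}=\gamma\langle\Pi_n\rangle$. Let $S_i:=C-Y_i$. Then $Y_i/C\leq1/(1+S_i)$ and $\gamma\leq\lambda/(\lambda+S_i)$, and these bounds do not involve $T_i$. By Jensen's inequality,
\[\Er[\Pi_{n+1}^k]\leq\theta_k\Er[\Pi_n^k],\qquad\theta_k:=\Er\left[\frac\nu{1+S_1}\left(\frac\lambda{\lambda+S_1}\right)^k\right].\]
When $\nu\geq2$, the ratio $\nu/(1+S_1)$ is at most twice the average of $R_2,\dots,R_\nu$, and $S_1\geq Y_2$. Hence, under $(H_2)$,
\[\theta_k\leq p+8\left\|\left(\frac3{3+Y}\right)^k\right\|_2.\]
Since $\Pr(Y\leq t)\leq4t$, this is at most $1/2$ once $k$ exceeds an absolute constant. It follows that every moment of $\Er[N^3|T]$ is bounded by an absolute constant. By Lemma \ref{Reg} the same is true of $\lambda\dot Y$ and $\lambda^2\ddot Y$.

To remove the factors of $\lambda$, put $b:=1/(\lambda+C)\leq\mathrm{av}(R)/\nu$. Differentiating $Y=1-\lambda b$ gives
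\[\dot Y=-b+\lambda b^2(1+\dot C),\qquad\ddot Y=2b^2(1+\dot C)-2\lambda b^3(1+\dot C)^2+\lambda b^2\ddot C.\]
Together with (\ref{Rmom}), these bound the moments of $\dot Y$, then those of $\lambda\ddot Y$, and then those of $\ddot Y$. They also show that $R$, $|\dot Y|$ and $|\ddot Y|$ are bounded by fixed polynomials in $\mathrm{av}(R)$, $\mathrm{av}(|\dot Y|)$ and $\mathrm{av}(|\ddot Y|)$. Using this twice, with Jensen's inequality for the averages, gives the conditional bounds.

\emph{Step 2: the expansion.} Call a random function of $\lambda$ \emph{regular} if it and its first two derivatives are tame. Regular functions are closed under sums and products, and under taking a reciprocal which is tame. By Step 1, $Y$ and $C/\nu$ are regular. Hence so are $\nu b$ and $\nu\gamma$. By (\ref{two}), so is $\ind_{\{\nu\geq2\}}\nu/(a+C)$. By (\ref{Dlow}), so is $\lambda/D=1/(1-\lambda bb')$. Now observe that
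\[\frac\lambda D-1=\frac\lambda D\,\lambda bb',\qquad
\gamma-\frac\lambda{\lambda+\nu}=\frac{\gamma\sum_i\gamma_i}{\lambda+\nu},\qquad
\frac C{a+C}-\frac\nu{a+\nu}=-\frac{a\sum_i\gamma_i}{(a+C)(a+\nu)},\]
the last identity being used on $\{\nu\geq2\}$. The first expression is a regular function divided by $\nu\nu'$. Each of the others is $\nu^{-2}\sum_i\nu_i^{-1}F^{(i)}$, where each $F^{(i)}$ is regular with the same constants. Conditioning on the first two generations and using Fubini's theorem, we see that all three have expectation $O(\eta^2)$. This remains true after multiplying by $Y$ or $YY'$. Thus
\[\Er\left[\frac{\lambda Y}D\right]=1-\phi+O(\eta^2),\quad
\Er\left[\frac{\lambda YY'}D\right]=1-2\phi+O(\eta^2),\quad
\Er\left[\frac C{a+C};\nu\geq2\right]=1-\psi+O(\eta^2).\]
The middle quantity is at least $\overline Y^2\geq1/16$, so we may take the ratios in (\ref{split}).
\end{proof}
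\end{lem}

\subsection{Rare traps}
When $\eta$ is not small, Lemma \ref{Exp} does not determine the sign of $\dot U_0$. We use Proposition \ref{Deriv} instead. The key point is that branching prevents $Y$ from being too dispersed.

\begin{lem}\label{Tilt}
Suppose $p\leq1/100$ and $0<\lambda<m$. Then, almost surely,
\[\Er\left[\frac{Y-\overline Y/2}{D^2}\,\Big|\,T'\right]\geq\frac{\overline Y}{10\lambda^2}.\]
\begin{proof}
Let $s:=\max\{a,0\}$. If $\lambda\leq1$ then $(H_2)$ holds, so $\Er[(s+Y)^{-2}]<\infty$ in all cases. Let $\Er_*$ denote expectation under the law weighted by $(s+Y)^{-2}$, and put $y:=\Er_*[Y]$. If the weight is replaced by $(s'+Y)^{-2}$ with $s'\geq s$, the mean of $Y$ can only increase, because the ratio of the two weights increases with $Y$. Now $D=\gamma'(s'+Y)$ with $s'=(a+Y')/\gamma'\geq s$, and $D\leq\lambda$. It therefore suffices to prove that $y\geq\frac8{13}\overline Y$.

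Apply the same comparison to each $Y_i$, given $\nu$ and the other subtrees. Since $\nu\geq2-\ind_{\{\nu=1\}}$, we get
\[\Er\left[\frac C{(s+C)^2}\right]\geq y\,\Er\left[\frac\nu{(s+C)^2}\right]\geq y\left(2\Er\left[\frac1{(s+C)^2}\right]-p\,\Er\left[\frac1{(s+Y)^2}\right]\right).\]
By (\ref{rec}), $C=\lambda Y/\gamma$ and $s+C=\min\{\lambda,1\}(s+Y)/\gamma$. As $\lambda\leq1+s$, it follows that
\[(1+s)\Er_*[Y\gamma]\geq y\left(2\Er_*[\gamma^2]-p\right).\]
Let $W$ be the variance of $Y$ under $\Er_*$ and put $z:=s+y$. Substituting $\Er_*[\gamma^2]=1-y-\Er_*[Y\gamma]$ and $W=y(1-y)-\Er_*[Y\gamma]$ gives
\[0\leq W\leq y\,\frac{(1-y)(z-(1-y))+p}{1+s+2y}.\]
If $z\leq2/5$ then the numerator is at most $p-3/25<0$, which is impossible. Hence $p\leq z^2/16$, and the numerator is at most $z^2/4+p\leq5z^2/16$. Finally,
\[\overline Y-y=\frac{\Er_*[(Y-y)^2(2s+Y+y)]}{\Er_*[(s+Y)^2]}\leq\frac{(2s+1+y)W}{z^2}\leq\frac58y.\qedhere\]
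\end{proof}
\end{lem}

\begin{lem}\label{Rare}
Let $r$ be as in Lemma \ref{Exp}.
\begin{enumerate}
\item There is an absolute constant $c_1>0$ such that $\dot U_0\geq c_1\eta$ on $(0,4/3)$, provided $(H_r)$ holds at $\lambda=4/3$.
\item If $p\leq1/100$ and $\kappa\leq1/125$, then $\dot U>0$ on $[5/4,m)$.
\end{enumerate}
\begin{proof}
We first check that $\Omega\geq0$. This is clear for $\lambda\geq1$. For $\lambda<1$ we have $\gamma\leq\lambda$ at every vertex, so $\Er[N|T]\leq\lambda/(1-\lambda)$. Then $Z=\gamma(1+\langle Z\rangle)\leq\gamma/(1-\lambda)$, which is the claim. Lemma \ref{Tilt} now gives
\begin{equation}\label{Qlow}
Q(\Omega,Y-x)\geq\frac{\overline Y\,\Er[\Omega]}{10\lambda^2}\qquad\text{for all }x\leq\overline Y/2.
\end{equation}

For statement 1, (\ref{Teq}) gives $\Omega=\Tc(\Omega+Y(a+Y))\geq\Tc(Y(a+Y))$. By (\ref{rec}) and (\ref{two}), $a+Y\geq\lambda Y/2$ when $\nu\geq2$. Using $C\leq\nu$ and (\ref{Rmom}),
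\[\Er[\Omega]\geq\Er\left[\frac{\lambda\nu}{(\lambda+\nu)^2}\right]\cdot\frac\lambda2\Er[Y^2;\nu\geq2]\geq\frac{\lambda^2\eta}{32}\left(\frac1{16}-\frac1{100}\right).\]
Moreover, $\Er[\lambda Y/D]\leq4/3$ by (\ref{Dlow}). Proposition \ref{Deriv} for the backbone and (\ref{Qlow}) with $x=c_0$ show that $-\dot c_0$ is at least an absolute constant times $\eta$. Since $c_0\leq1/2$, we have $\dot U_0\geq-2\dot c_0$, as required.

For statement 2, apply Proposition \ref{Deriv} to the original tree, whose ratio satisfies $c\leq c_0\leq\overline Y/2$ by (\ref{split}). Split according to the survival of the two trees. In terms of the backbone, the first form in that proposition is $(1-q)^2$ times
\[Q(\Omega,Y-c)-\kappa c\,\Er\left[\frac\Omega{(a+Y)^2}\right]\geq\overline Y\,\Er[\Omega]\left(\frac1{10\lambda^2}-\frac\kappa{2a^2}\right).\]
This is non-negative because $a\geq\lambda/5$. The second form is positive, so $\dot c<0$.
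\end{proof}
\end{lem}

\subsection{Unimodality}
\begin{thm}\label{UNI}
There is an absolute constant $\delta>0$ with the following property. If $p_0>0$, $1<m<\infty$ and $\lambda_c\leq\delta$, then $v$ is continuously differentiable on $(\lambda_c,m)$, and there is $\lambda_*\in(\lambda_c,\min\{m,1+\sqrt2\})$ such that $\dot v>0$ on $(\lambda_c,\lambda_*)$ and $\dot v<0$ on $(\lambda_*,m)$.
\begin{proof}
Fix $r$ as in Lemma \ref{Exp} and write $u:=\lambda-p$. Since $\Er[\nu^{-r}]\leq p+2^{-r}$, condition $(H_r)$ holds for $\lambda\leq4/3$ when $\delta$ is small. Differentiability then follows from Lemma \ref{Exp} and Proposition \ref{Deriv}. By (\ref{split}),
\begin{equation}\label{Udot}
\dot U=\dot U_0+\frac{\kappa\lambda}u\dot V-\frac{\kappa pV}{u^2},
\end{equation}
so $\dot U\to-\infty$ as $\lambda\downarrow p$. We show that $\dot U$ has exactly one zero and is positive after it. The bound $\lambda_*<1+\sqrt2$ then follows from Theorem \ref{THR}.

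\emph{Case 1: $\kappa\leq\kappa_0$,} where $\kappa_0\leq1/125$ is an absolute constant chosen below. By Lemmas \ref{Exp} and \ref{Rare}, there is an absolute constant $C_1\geq c_1$ such that, on $(0,5/4]$,
\[\dot U_0\geq c_1\eta,\qquad|\ddot U_0|,|\dot V|,|\ddot V|\leq C_1\eta,\qquad V\leq C_1.\]
Let $u_0:=c_1/C_1\leq1$. For $0<u\leq u_0$,
\[\frac{\d}{\d\lambda}\left(u^2\dot U\right)=u\left(2\dot U_0+2\kappa\dot V+u\ddot U_0+\kappa\lambda\ddot V\right)\geq u\eta(c_1-4C_1\kappa).\]
For $p+u_0\leq\lambda\leq5/4$, (\ref{Udot}) and $p\leq\eta$ give
\[\dot U\geq\eta\left(c_1-3C_1\kappa/u_0^2\right).\]
Choose $\kappa_0$ so that both lower bounds are positive. Then $u^2\dot U$ is strictly increasing on $(p,p+u_0]$ and positive on $[p+u_0,5/4]$. It is also positive on $[5/4,m)$ by Lemma \ref{Rare}, which settles this case.

\emph{Case 2: $\kappa>\kappa_0$.} By Lemma \ref{Dich} we can make $\eta$ as small as we like by decreasing $\delta$. In particular, $(H_r)$ holds for all $\lambda\leq3$, and $m\geq4$. Define
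\[\mathcal LF:=\frac{\d}{\d\lambda}\left((1+\lambda)^2\dot F\right).\]
Since $\dot U>0$ on $[3,m)$ by Theorem \ref{THR}, it suffices to show that $\mathcal LU>0$ a.e.\ on $(p,3)$. A direct computation gives
\[\mathcal L\phi=2(1+\lambda)\Er\left[\frac{\nu(\nu-1)}{(\lambda+\nu)^3}\right],\qquad
\mathcal L\psi=2(1+\lambda)\Er\left[\frac{\nu(\nu-2)}{(\lambda+\nu-1)^3};\nu\geq2\right].\]
For every integer $j\geq2$ we have $(j-2)j^3/(j-1)^4\leq16/9$. This is checked directly for $j\leq3$ and follows from $(j-2)j\leq(j-1)^2$ for $j\geq4$. Hence $\mathcal L\psi\leq\frac{16}9\mathcal L\phi$, and so
\[\mathcal L(2\phi-\psi)\geq\tfrac29\mathcal L\phi\geq c_2(\eta-p)\]
for an absolute constant $c_2>0$. Furthermore, $\mathcal L(1/u)=2(1+\lambda)(1+p)/u^3$ and $V=1+O(\eta)$. For small $\eta$ this gives $\mathcal L(V/u)\geq u^{-3}\geq1/27$.

Writing $U=U_0+\kappa V+\kappa pV/u$ and using Lemma \ref{Exp}, we obtain, for an absolute constant $C_2$,
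\[\mathcal LU\geq c_2\kappa(\eta-p)+\frac{\kappa p}{27}-C_2(1+\kappa)\eta^2
\geq\kappa\eta\left(\min\left\{c_2,\tfrac1{27}\right\}-C_2\left(1+\kappa_0^{-1}\right)\eta\right).\]
This is positive when $\delta$ is small enough.
\end{proof}
\end{thm}

To justify the examples in the introduction, let $t:=p_0+p_1\leq1/4$. Then $f(s)\leq t+s^2$, so $q\leq2t$ and $\lambda_c\leq p_1+2q\leq5t$.

We finish by locating the maximum for a family of laws, which shows that Theorem \ref{THR} cannot be improved.

\begin{prp}\label{Sharp}
For each $q_0\in(0,1)$ there is a sequence of finitely supported offspring laws satisfying the hypotheses of Theorem \ref{UNI} along which $q\to q_0$ and
\[\lambda_*\longrightarrow\frac1{\sqrt{1+1/q_0}-1}.\]
This limit takes every value in $(0,1+\sqrt2)$, and it exceeds $1$ when $q_0>1/3$.
\begin{proof}
Take $f(s)=\varepsilon s+(1-\varepsilon)(q_0+(1-q_0)s^n)$. As $n\to\infty$ we have $q\to q_0$ and $p\to\varepsilon$. The backbone offspring number, conditioned to be at least $2$, tends to infinity in probability, so $\eta\to\varepsilon$ as well. We may therefore let $\varepsilon\to0$ and $n\to\infty$ in such a way that $q\to q_0$, $p\to0$ and $\eta/p\to1$. Then $\dot\phi/p\to(1+\lambda)^{-2}$ and $\dot\psi/p\to0$. By (\ref{Udot}) and Lemma \ref{Exp}, for each fixed $\lambda\in(0,3)$,
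\[\frac{\dot U}p\longrightarrow\frac1{1-q_0}\left(\frac{1+q_0}{(1+\lambda)^2}-\frac{q_0}{\lambda^2}\right).\]
The limit changes sign from negative to positive at $\lambda=1/(\sqrt{1+1/q_0}-1)$. By Theorem \ref{UNI}, $\lambda_*$ converges to this value.
\end{proof}
\end{prp}

\end{document}
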